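# Testing Firm Conduct without a Model of Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests of firm conduct compare markups computed from estimated demand, so an error in demand can reverse their conclusion. We show that conduct can be learned without specifying or identifying demand. Markets may have unrestricted unobserved heterogeneity in demand and cost. We require local variation in two cost shifters, one per unit and one proportional, such as a specific and an ad valorem tax. A single moment condition then point identifies the conduct parameter, or a positively weighted average of it when conduct varies. This holds even under dynamic collusion, and the moment is the only one of its kind. With differentiated products, its sign separates price competition, collusion, and quantity competition. When substitution is diffuse, its derivatives recover every profit weight up to an error proportional to the inside share. The resulting test controls size at any instrument strength.

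## 1 Introduction

The effects of a merger, a tax, or a tariff depend on how firms compete. The leading way to find out has two steps. A researcher first estimates demand and computes the markups implied by each candidate model of conduct. She then asks which markups satisfy the falsifiable restriction of Berry and Haile (2014). Duarte, Magnolfi, Sølvsten, and Sullivan (2024), henceforth DMSS, develop inference for the second step. Because demand is probably misspecified, they recommend the model selection test of Rivers and Vuong (2002) (RV), and they diagnose when weak instruments make it unreliable.

RV selects the model whose predicted markups are closest to the true ones. With misspecified demand, this need not be the true model. In Example 1 below, every market is a monopoly and the estimated demand system satisfies all of its moment conditions. Yet perfect competition fits exactly, while monopoly is falsified. The researcher's only error is to miss unobserved variation in the slope of demand. The identification results of Berry and Haile exclude such variation, since they allow one demand shock per product, entering through an index.

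In this paper, we show that the first step can be dropped. Let each market have its own demand and cost functions, with any joint distribution. Suppose that conduct is described by the parameter $\theta$ of Bresnahan (1982), and that a specific tax $\tau_s$ and an ad valorem tax $\tau_a$ vary exogenously. Our main result implies that price $p$ and quantity $q$ satisfy

$$\frac{\partial}{\partial\tau_s}E\big[p\,q^{1/\theta}\big]=\frac{\partial}{\partial\tau_a}E\big[q^{1/\theta}\big].$$

If pass-through is positive, no other exponent satisfies this equation. Thus $\theta$ is point identified by two reduced forms, with no demand estimates, cost data, or demand rotators. When conduct differs across markets, every solution is a positively weighted average of the markets' elasticity-adjusted Lerner indices. With constant marginal cost, no static first order condition is needed, so the result is not subject to the critique of Corts (1999).

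The same moment is informative in asymmetric markets with differentiated products. Under standard comparative statics, taxes on one product give a contrast that is positive under price competition, zero under joint profit maximization, and negative under quantity competition. With shifters for each product, a ratio of reduced form derivatives recovers each profit weight up to an error proportional to the total inside share. In a mixed logit population with market-specific price coefficients and taste distributions, and a large outside share, the weights are exactly identified.

Inference is simple because the moment is a sample mean whose variance cannot vanish. The degeneracy studied by DMSS therefore does not arise. In exchange for these results, the researcher must know how the two shifters enter cost. This is natural for taxes, and for freight charges or exchange rates that apply to a known part of cost.

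This paper builds on the comparison of specific and ad valorem taxes that goes back to Suits and Musgrave (1953). It is known that, in a single market, the ratio of the two pass-through rates reveals the markup, and together with the demand elasticity reveals $\theta$ (Delipalla and O'Donnell, 2001; Adachi and Fabinger, 2022). Dearing et al. (2024) connect pass-through to instrument relevance and study ad valorem taxes as instruments, given demand. The single-market formula is nonlinear and fails when evaluated at average effects. Our contribution is a restriction that survives averaging. It combines the symmetry condition of Hotelling (1932) with an as-if objective that resembles the Cournot potential of Monderer and Shapley (1996).

The paper also relates to work on the identification of conduct. Lau (1982) and Matsumura and Otani (2024) study the conduct parameter without unobservables, and Nevo (1998) considers differentiated products. All three start from an identified demand system. Panzar and Rosse (1987) and Ashenfelter and Sullivan (1987) derive inequality tests from comparative statics. Hong, Kim, and Kim (2026) test for collusion using price regressions, relying on exchangeability of products. Angrist, Graddy, and Imbens (2000) show that instruments identify a weighted average of heterogeneous demand elasticities, and we provide a counterpart for conduct. We know of no earlier point identification result for conduct with unrestricted heterogeneity in demand.

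Section 2 sets out the environment. Section 3 derives the moment condition and shows that it is unique. Section 4 treats differentiated products, Section 5 discusses inference, and Section 6 concludes. All proofs are in Appendix A.

## 2 Testing Environment

A market has an unobserved type $\eta$, which collects its demand, cost functions, conduct, and equilibrium selection. We restrict neither the dimension of $\eta$ nor the dependence among its components. Observed shifters $z=(t,e)$, with $e>0$, apply to a set $\mathcal A$ of products. The cost of these products is

$$t\sum_{j\in\mathcal A}q_j+e\,C_\eta\big((q_j)_{j\in\mathcal A}\big).$$

The researcher also observes a price $p=p(\eta,z)$ and a quantity $q=q(\eta,z)$. These belong either to a single shifted product or to an industry that sells a homogeneous good. Subscripts $t$ and $e$ denote partial derivatives. The effect of scaling up all of the cost above is given by the operator

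$$\mathcal S=t\,\partial_t+e\,\partial_e .$$

Taxes fit this environment. Dividing the after-tax profit $(1-\tau_a)pq-\tau_sq-C$ by $1-\tau_a$ yields

$$t=\frac{\tau_s}{1-\tau_a},\qquad e=\frac1{1-\tau_a},\qquad \partial_t=(1-\tau_a)\partial_{\tau_s},\qquad \mathcal S=(1-\tau_a)\partial_{\tau_a}.\tag{1}$$

The division leaves incentives unchanged if the taxes apply to all firms. It also does so if they apply to all sales of one firm and every firm maximizes its own profit.

**Assumption 1.** (i) $z$ is independent of $\eta$ and has a density $f$ that is bounded away from zero on a bounded open rectangle $Z$. (ii) On $Z$, $0\le p\le M$, $1/M\le q\le M$, and $(p,q)$ is Lipschitz in $z$ with a constant $L(\eta)$ that has finite mean.

The rectangle may be arbitrarily small, and the analysis may be conditioned on covariates. Fix a continuously differentiable weight $w\ge0$, not identically zero, with compact support in $Z$. We write $E_w[h]=E\int_Zh(\eta,z)w(z)\,dz$.

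Scaling cost raises marginal cost in proportion to its level $c$, whereas $t$ raises it one for one. The next assumption says that outcomes respond accordingly.

**Assumption 2.** $\mathcal Sp=c\,p_t$ and $\mathcal Sq=c\,q_t$ for almost every $(\eta,z)$, where $c$ is marginal cost.

**Lemma 1.** *Under Assumption 1, Assumption 2 holds in each of the following cases.*

*(i) The vector $y$ of equilibrium prices and quantities is a $C^1$ solution of a $C^1$ system $F(y,(c_j)_{j\in\mathcal A})=0$, where $c_j=t+e\,\partial_jC_\eta$ and $C_\eta$ is $C^2$. After substituting for $c_j$, the Jacobian in $y$ is nonsingular. In addition, either $\mathcal A$ is one product, or the good is homogeneous with differentiable inverse demand and a cost increase at any firm lowers industry output. In the latter case, $c$ is a convex combination of the $c_j$.*

*(ii) The products in $\mathcal A$ share a constant marginal cost $c=t+e\omega$, with $\omega$ part of $\eta$, and the outcome depends on $z$ only through $c$.*

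Case (i) covers static pricing rules with any cost function. Case (ii) covers any form of conduct.

Our target is the *conduct index*, the Lerner index multiplied by the demand elasticity:

$$\theta=\frac{p-c}{p}\times\left(-\frac pq\,\frac{q_t}{p_t}\right).$$

For a homogeneous good, the second factor is the market elasticity. For a single product, it is the residual demand elasticity of Baker and Bresnahan (1988). The index may depend on both $\eta$ and $z$.

**Assumption 3.** (i) There is a measurable $\theta\ge0$ with $\theta\,q\,p_t=-(p-c)q_t$ almost everywhere. (ii) $p_t\ge0$ almost everywhere and $E_w[p_t]>0$.

Part (i) restates the definition in a form that allows $p_t=0$. Part (ii) is the usual pair of monotonicity and relevance conditions.

*Example 1:* Each market is a monopoly with demand $\ln q=\xi-\alpha p$ and marginal cost $c=t+e\omega$. Hence $p=c+1/\alpha$ and $\theta=1$. An observed binary rotator $x$ is assigned independently of $z$. If $x=0$, then $\alpha=1$. If $x=1$, then $\alpha$ equals $2/3$ or $2$ with equal probability. The bounded shocks $(\xi,\omega)$ are independent of $(z,x,\alpha)$. The mean slopes are $\bar\alpha_0=1$ and $\bar\alpha_1=4/3$, while the mean markup is one in both groups. Therefore

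$$E[p\mid z,x]=t+eE[\omega]+1,\qquad E[\ln q+\bar\alpha_xp\mid z,x]=E[\xi]-1+\bar\alpha_x .$$

A researcher who fits log-linear demand in each group, using $z$ as instruments, finds the slopes $\bar\alpha_x$ and no violation of any conditional mean restriction. Her monopoly markups are $1$ and $3/4$. She specifies cost as linear in $(1,t,e)$ and uses $x$ as the instrument for testing. Mean price does not depend on $x$, so perfect competition has zero lack of fit and monopoly has positive lack of fit. The RV criterion prefers the wrong model.

The single-market pass-through formula also fails. Evaluated at the average responses of $p$ and $\ln q$ in the group $x=1$, it returns $E[1/\alpha]E[\alpha]=4/3$.

## 3 Identification of Conduct

### 3.1 A Moment Condition for Conduct

For $s>0$, define the following function of observables, which is zero outside the support of $w$:

$$\psi(s)=q^s\,\frac{2w+e\,w_e-(p-t)\,w_t}{f},\qquad G(s)=E[\psi(s)].$$

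The next proposition is our main result.

**Proposition 1.** *Under Assumption 1,*

$$G(s)=E_w\big[\partial_t(pq^s)-\mathcal Sq^s\big].\tag{2}$$

*If Assumptions 2 and 3 also hold, then*

$$G(s)=E_w\big[(1-s\theta)\,q^sp_t\big].\tag{3}$$

*In that case:*

*(i) If $\theta$ is constant, it is point identified as $\inf\{1/s:G(s)\ge0\}$. If it is also positive, $1/\theta$ is the unique root of $G$.*

*(ii) If $\theta$ takes values in $[\underline\theta,\bar\theta]\subset(0,\infty)$, then $G$ has a root, and every root $s$ satisfies*

$$\frac1s=\frac{E_w[\theta\,q^sp_t]}{E_w[q^sp_t]}\in[\underline\theta,\bar\theta].$$

*(iii) If $\theta\le\theta_0$ almost everywhere, then $G(1/\theta_0)\ge0$. If $\theta\ge\theta_0>0$ almost everywhere, then $G(1/\theta_0)\le0$.*

*(iv) The average markup $E_w[(p-c)p_t]/E_w[p_t]$ is identified.*

To see the idea, consider a monopolist. By the envelope theorem, the derivatives of maximized profit in the two taxes are $-q$ and $-pq$. Equality of the cross derivatives is a linear restriction on tax effects, so it survives averaging across markets.

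An industry with conduct $\theta$ and constant marginal cost does not maximize profit, but it satisfies the first order condition for maximizing $(p-c)q^{1/\theta}$. The same symmetry then holds once quantity is raised to the power $1/\theta$. At any other power, symmetry fails in the same direction in every market. These failures cannot cancel in the average, which gives identification.

The weights in part (ii) are nonnegative and favor large markets with high pass-through. Dividing $q$ by a predetermined measure of market size changes the weights but not $\theta$. In Example 1, the unique root is $s=1$, so the moment recovers monopoly.

The following examples interpret the index. In each, we maintain Assumptions 1 and 3(ii).

*Example 2:* In the model of Bresnahan (1982), a regular equilibrium solves $P_\eta(q)+\theta qP_\eta'(q)=t+eC_\eta'(q)$, where $P_\eta$ is inverse demand. Since $p_t=P'_\eta q_t$, the index equals the parameter $\theta$. Proposition 1 identifies it even if no two markets share a demand curve or a cost curve.

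Suppose next that $N\ge2$ firms with unequal constant marginal costs choose positive quantities, each placing weight $\kappa$ on rivals' profits. Averaging their first order conditions gives the same equation with $\theta=(1+\kappa(N-1))/N$. Hence $\kappa$ is identified when $N$ is observed.

*Example 3:* Firms with a common constant marginal cost play a repeated game, and the shifters are permanent. Corts (1999) shows that the usual estimator of $\theta$ can badly misstate market power in such games, because markups respond to demand shocks through incentive constraints. However, the game depends on $z$ only through $c$. If equilibrium selection does too, Lemma 1(ii) applies. Proposition 1 then identifies an average of the actual elasticity-adjusted Lerner indices, whichever equilibrium is played.

*Example 4:* A manufacturer sells one product through a monopolist retailer, and marginal costs are constant. A two-part tariff that maximizes channel profit gives $\theta=1$. Under a linear wholesale price, $\theta$ is the total margin divided by the retail margin, which exceeds one. Thus $G(1)=0$ under the first contract and $G(1)<0$ under double marginalization.

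### 3.2 Uniqueness of the Moment Condition

One might hope to obtain similar restrictions from more familiar instruments, or for other models of conduct. We consider *first order restrictions* at a point $z_0$ with $t_0\ge0$:

$$\partial_tE[\phi(p,q)]-\mathcal SE[\chi(p,q)]+\partial_xE[\zeta(p,q)]=0.\tag{4}$$

Here $\phi$, $\chi$, and $\zeta$ are $C^2$ functions, and $x$ is a demand shifter whose effect on demand is unknown.

**Proposition 2.** *(i) Fix $\theta>0$. Suppose that (4) holds in every market of Example 2 with linear demand and constant marginal cost. Then, on $\{p>t_0,\ q>0\}$ and up to additive constants, $\zeta=0$, $\phi=a\,pq^{1/\theta}$, and $\chi=a\,q^{1/\theta}$ for some scalar $a$.*

*(ii) Let each of $J\ge2$ single-product firms have its own pair of shifters, and let $\phi_j$ and $\chi_j$ be $C^2$ functions of all prices and quantities. Suppose that $\sum_j(\partial_{t_j}E[\phi_j]-\mathcal S_jE[\chi_j])=0$ at every regular local Nash equilibrium in prices, for all constant marginal costs and all locally defined substitute demands with symmetric Jacobian. Then every $\phi_j$ and $\chi_j$ is constant on $\{p_l>t_{0l},\ q_l>0\text{ for all }l\}$.*

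By part (i), the moment in Proposition 1 is the only first order restriction that does not require a demand model. In particular, per-unit shifters and demand rotators together provide none. By part (ii), price competition with differentiated products implies no such equality. We therefore turn to signs and to second derivatives.

## 4 Conduct with Differentiated Products

### 4.1 Price Competition, Collusion, and Quantity Competition

Consider $J$ products with demand $D$ and inverse demand $P$. Product 1 is sold by a single-product firm and bears a specific and an ad valorem tax. Define $z$ by (1) and let $(p,q)=(p_1,q_1)$. Rivals may be asymmetric and may sell several products. No data on them are needed.

**Proposition 3.** *Suppose that Assumption 1 holds. In (i) and (iii), suppose also that each firm maximizes its own profit and that the first order conditions satisfy Lemma 1(i).*

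*(i) If firms choose prices, $\partial_1D_1<0$, and $\partial_kD_1\ge0$ and $\partial_tp_k\ge0$ for all $k\ne1$, then $G(1)\ge0$.*

*(ii) If firms maximize joint after-tax profit, then $G(1)=0$.*

*(iii) If firms choose quantities, and $\partial_kP_1\le0$ and $\partial_tq_k\ge0$ for all $k\neq1$, then $G(1)\le0$.*

*The inequalities are strict if, for some rival $k$, the two weak inequalities assumed for $k$ are strict on a set of positive $E_w$-measure.*

Part (i) assumes that rivals raise prices when product 1 is taxed, and part (iii) assumes that they expand output. These are the familiar comparative statics of strategic complements and strategic substitutes. Under them, three canonical models give three different signs to one number: the effect of the specific tax on revenue, less the effect of the ad valorem tax on quantity. Part (ii) needs no assumption on substitution or ownership.

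### 4.2 Profit Weights

We now allow any ownership structure and any degree of internalization. Each product $l$ has its own cost shifters $(t_l,e_l)$ and operator $\mathcal S_l$. As in the main text of DMSS, marginal costs are constant: $c_l=t_l+e_l\omega_l$. Quantities are market shares. Let $\mu_l=p_l-c_l$ and $\pi_l=\mu_lD_l(p)$. Prices solve

$$\sum_m\kappa_{lm}\,\partial_l\pi_m=0\quad\text{for all }l,\qquad \kappa_{ll}=1,\quad\kappa_{lm}\in[0,1],\tag{5}$$

where $\partial_l$ is the partial derivative in $p_l$. The weights are part of $\eta$ and may differ across markets. Let $\rho_{lm}=\partial p_l/\partial t_m$ denote equilibrium pass-through.

**Assumption 4.** The shifters are independent of $\eta$ and have a positive density on an open set $O$. The $\omega_l$ are nonnegative and bounded. Demand is positive and $C^2$. Equilibrium prices and shares are $C^2$ functions of $c$, and their values and first two derivatives are bounded across markets, locally uniformly on $O$.

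The version of our moment for product $k$ is the identified function

$$A_k(z)=\partial_{t_k}E[p_kq_k]-\mathcal S_kE[q_k].$$

A rise in the cost of $k$ raises its price and diverts profit to each other product $j$. We denote this diverted profit, and the rate at which it falls with the cost of $j$, by

$$b_{jk}=\mu_j\,(\partial_kD_j)\,\rho_{kk},\qquad \beta_{jk}=-\partial_{t_j}b_{jk}.$$

We need a small product to have small effects on others. Call an equilibrium quantity $h$ *tied to* a set $S$ of products if $|h|\le M$, $|\partial_{t_i}h|\le M$ for $i\in S$, and $|\partial_{t_i}h|\le Mq_i$ for $i\notin S$.

**Assumption 5 (diffuse substitution).** On $O$, in almost every market, and for all $l\ne m$:

(i) $\mu_l$ and $\rho_{ll}$ are tied to $\{l\}$, $|\partial_{t_l}\ln q_l|\le M$, and $|\partial_{t_m}\ln q_l|\le Mq_m$;

(ii) $\partial_lD_m/(q_lq_m)$ and $\rho_{lm}/q_m$ are tied to $\{l,m\}$;

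(iii) $\beta_{lm}\ge q_lq_m/M$.

These conditions are bounds on orders of magnitude. They impose no functional form, index structure, or independence. Let $\bar Q(z)$ be the essential supremum across markets of the inside share $\sum_lq_l$.

**Proposition 4.** *Under Assumptions 4 and 5, there is a constant $K$, depending only on $M$ and $J$, such that for all $j\ne k$ and all $z\in O$ with $\bar Q(z)\le1/K$,*

$$\left|\frac{\partial_{t_j}A_k}{\partial_{t_k}\big(E[q_j]-A_j\big)}-\frac{E[\beta_{jk}\,\kappa_{kj}]}{E[\beta_{jk}]}\right|\le K\,\bar Q(z).$$

The first ratio is identified from local variation in the shifters. The second is a positively weighted average of the profit weights, and it equals $\kappa_{kj}$ when conduct is common to all markets.

Intuitively, $-A_k$ measures the diverted profit that the seller of $k$ internalizes. Moving the cost of $j$ isolates the part that goes to $j$. The denominator measures the change in all profit diverted to $j$, whether internalized or not.

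The approximation becomes exact identification in a population of mixed logit markets. Let

$$D_l(p)=\int\frac{\exp(v_l-\alpha p_l)}{1+\sum_m\exp(v_m-\alpha p_m)}\,dH(v),\tag{6}$$

where $\alpha\in[1/B,B]$ and $H$ is supported on $[-B,B]^J$. The price coefficient $\alpha$, the taste distribution $H$, and the bounded nonnegative costs $\omega$ are market specific, with any joint distribution.

**Corollary 1.** *There is a threshold $t^*$, depending only on $B$ and $J$, such that under (6), the system (5) has a unique solution and Assumption 5 holds wherever $\min_lt_l>t^*$. If the profit weights are common to all markets, then all of them are point identified from exogenous variation in the shifters over any open subset of this region.*

The threshold ensures a large outside share. The exact statement relies on analytic continuation, so Proposition 4 is the better guide to what a finite sample can reveal.

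## 5 Inference with Weak Instruments

Suppose that the researcher observes $n$ iid markets and knows $f$, as she does when the shifters are assigned by design. Let $\bar\psi$ and $\hat\sigma^2$ be the sample mean and variance of $\psi(s)$. The test statistic is

$$T(s)=\sqrt n\,\bar\psi/\hat\sigma,$$

which we set to zero if $\hat\sigma=0$. Let $\Phi$ be the standard normal distribution function.

**Proposition 5.** *Fix $s$, $f$, $w$, and $M$. There is a constant $K$ such that, for every population satisfying Assumption 1, every $n\ge2$, and every critical value $k>0$:*

*(i) $1/K\le\operatorname{Var}(\psi(s))\le K$.*

*(ii) If $G(s)\ge0$, then $\Pr(T(s)<-k)\le\Phi(-k)+K/\sqrt n$. If $G(s)\le0$, the same bound holds for $\Pr(T(s)>k)$.*

*(iii) Along any sequence of such populations with $\sqrt n\,G(s)\to\pm\infty$, $T(s)\to\pm\infty$ in probability.*

Part (i) is the counterpart of the non-degeneracy condition in DMSS. Here it holds automatically, even if the shifters have no effect on prices. Normal critical values therefore give uniformly valid tests of $\theta=\theta_0$, $\theta\le\theta_0$, and $\theta\ge\theta_0$ for any $\theta_0>0$, and of each model in Proposition 3.

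By (3), weak instruments reduce power, but they cannot distort size. Inverting the two-sided test, as in Anderson and Rubin (1949), gives a confidence set that covers each weighted average in Proposition 1(ii) with asymptotically correct probability. Unlike the model assessment tests discussed by DMSS, this test cannot reject the true conduct because of an error in estimated demand.

If $f$ is unknown, it is still identified, so Sections 3 and 4 are unaffected. By (2), $G(s)$ is a combination of weighted average derivatives (Powell, Stock, and Stoker, 1989). Standard errors must then account for the estimation of $f$, which we do not pursue.

## 6 Conclusion

Conduct can be identified in populations of markets that share no common demand or cost function. Local variation in a per-unit and a proportional cost shifter identifies the conduct index, separates the canonical models of oligopoly, and supports a test that is valid with weak instruments. Knowledge of how the shifters enter cost takes the place of a demand model.

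Our results for profit weights are less complete than those for the conduct index. For general demand they are approximate, with an error that vanishes with the inside share. The sharp identified set for these weights when the inside share is large remains open.

## Appendix A: Proofs

**Proof of Lemma 1.** For (i), let $\mathcal J$ be the Jacobian in the statement. Then $y^{(j)}=-\mathcal J^{-1}\partial F/\partial c_j$ is the response to a unit increase in $c_j$ alone. At fixed $y$, we have $\partial_tc_j=1$ and $\mathcal Sc_j=c_j$. Differentiating the system gives

$$y_t=\sum_jy^{(j)},\qquad \mathcal Sy=\sum_jc_jy^{(j)}.$$

This proves the claim for one product. For a homogeneous good, let $q^{(j)}<0$ be the responses of industry output, and set $c=\sum_jc_jq^{(j)}/\sum_jq^{(j)}$. Then $\mathcal Sq=cq_t$, and $p=P_\eta(q)$ gives $\mathcal Sp=cp_t$.

For (ii), $(p,q)$ is a Lipschitz function of $c$, so it is differentiable at almost every $c$. At those points, $\partial_e=\omega\partial_t$, and hence $\mathcal S=(t+e\omega)\partial_t$. ∎

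**Proof of Proposition 1.** By independence,

$$G(s)=E\int_Z\Big\{q^s\big[\partial_t(tw)+\partial_e(ew)\big]-pq^s\,w_t\Big\}\,dz .$$

For each $\eta$, the functions $q^s$ and $pq^s$ are Lipschitz, with derivatives bounded by a constant times $L(\eta)$. Since $w$ has compact support, integration by parts gives (2).

By Assumption 2, $\mathcal Sq^s=sq^{s-1}cq_t$. Hence

$$\partial_t(pq^s)-\mathcal Sq^s=q^sp_t+sq^{s-1}(p-c)q_t.\tag{7}$$

By Assumption 3(i), the right side equals $(1-s\theta)q^sp_t$. This gives (3).

Assumption 3(ii) and $q\ge1/M$ imply $E_w[q^sp_t]>0$ for every $s$. Parts (i) and (iii) follow from (3).

For (ii), part (iii) gives $G(1/\bar\theta)\ge0\ge G(1/\underline\theta)$. The function $G$ is continuous by dominated convergence, so it has a root. Rearranging (3) at any root gives the formula.

For (iv), Assumption 2 gives $(p-c)p_t=\partial_t(p^2/2)-\mathcal Sp$. Integrating by parts as above expresses both $E_w[(p-c)p_t]$ and $E_w[p_t]$ as expectations of observables. ∎

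**Proof of Proposition 2.** *Part (i).* Fix $p>t_0$, $q>0$, and $c\in(t_0,p)$. The point $(p,q)$ is the equilibrium for marginal cost $c$ and inverse demand $a_0-a_1q$, where $a_1=(p-c)/(\theta q)$ and $a_0=p+a_1q$. In this market, $(p_t,q_t)$ is a positive multiple of $(p-c,-\theta q)$, and $\mathcal S=c\,\partial_t$. If demand does not depend on $x$, then (4) becomes

$$(p-c)(\phi_p-c\chi_p)-\theta q(\phi_q-c\chi_q)=0 .$$

This polynomial in $c$ vanishes on an interval. Its three coefficients give, in turn,

$$\chi_p=0,\qquad \phi_p=\theta q\chi'(q),\qquad \phi_q=p\chi'(q).$$

Equality of the cross derivatives of $\phi$ gives $\theta(q\chi')'=\chi'$, so $q\chi'$ is proportional to $q^{1/\theta}$. Integrating yields the stated forms of $\chi$ and $\phi$.

It follows that the last term of (4) must vanish on its own. The map $(p,q)\mapsto(a_0,a_1)$ is a diffeomorphism, so letting $x$ move $(a_0,a_1)$ produces any response $(p_x,q_x)$. Thus $\nabla\zeta=0$.

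*Part (ii).* Fix $p$, $q$, and $c$ with $t_{0l}<c_l<p_l$ and $q_l>0$. Near $p$, let $D=-\nabla V$ for a cubic polynomial $V$. Choose $D(p)=q$, $\partial_lD_l=-q_l/\mu_l$, small positive values of $\partial_mD_l=\partial_lD_m$, and small third derivatives of $V$. Then $p$ solves the first order conditions $D_l+\mu_l\partial_lD_l=0$, whose Jacobian is

$$\mathcal J_{lm}=\partial_mD_l+1\{l=m\}\,\partial_lD_l-\mu_lV_{llm}.$$

This matrix is nonsingular and has a negative diagonal, so $p$ is a regular local equilibrium.

The $J^2$ coefficients $V_{llm}$ are distinct and free. Hence the pass-through matrix $\rho=\mathcal J^{-1}\operatorname{diag}(\partial_lD_l)$ ranges over an open set while $p$, $q$, $c$, and the demand Jacobian $\partial D$ stay fixed.

Write $(g_j^p,g_j^q)=\nabla\phi_j-c_j\nabla\chi_j$, split into price and quantity components. The assumed restriction reads

$$\sum_j\big(g^p_j+(\partial D)'g^q_j\big)'\rho_{\cdot j}=0 .$$

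It is linear in $\rho$, so $g^p_j+(\partial D)'g^q_j=0$ for every $j$. Varying each off-diagonal pair of $\partial D$ gives $g_j^q=0$, and then $g^p_j=0$. Varying $c_j$ gives $\nabla\phi_j=\nabla\chi_j=0$. ∎

**Proof of Proposition 3.** In (i) and (iii), divide the profit of firm 1 by $1-\tau_a$. The taxes then enter the first order conditions only through $c=t+eC_\eta'$, so Lemma 1(i) applies. Equations (2) and (7) give $G(1)=E_w[qp_t+(p-c)q_t]$.

In (i), the first order condition is $q+(p-c)\partial_1D_1=0$, so $p>c$. Substituting $q_t=\sum_k\partial_kD_1\,\partial_tp_k$ yields

$$qp_t+(p-c)q_t=(p-c)\sum_{k\ne1}\partial_kD_1\,\partial_tp_k\ge0 .$$

In (iii), the first order condition is $p-c+q\,\partial_1P_1=0$. Substituting $p_t=\sum_k\partial_kP_1\,\partial_tq_k$ yields

$$qp_t+(p-c)q_t=q\sum_{k\ne1}\partial_kP_1\,\partial_tq_k\le0 .$$

The claims about strictness follow from these two displays.

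For (ii), let $\Pi(\tau)$ be maximized joint profit at $\tau=(\tau_s,\tau_a)$, and let $g(\tau)=-(q,pq)$ at the observed optimum. At any fixed choice, joint profit is affine in $\tau$. Therefore

$$g(\tau)'h\le\Pi(\tau+h)-\Pi(\tau)\le g(\tau+h)'h .$$

Since $g$ is locally Lipschitz, $\nabla\Pi=g$, and the mixed partial derivatives of $\Pi$ agree almost everywhere. Thus $\partial_{\tau_s}(pq)=\partial_{\tau_a}q$. By (1) and (2), $G(1)=0$. ∎

**Proof of Proposition 4.** We first express the ratio in terms of profits, then decompose it, and finally bound the remainder. Implied constants depend only on $M$ and $J$.

*Step 1.* Define $\gamma_{mk}=\sum_l(\partial_l\pi_m)\rho_{lk}$. The total derivative of equilibrium profit is

$$\partial_{t_k}\pi_m=\gamma_{mk}-1\{m=k\}\,q_k .$$

Assumption 4 allows us to differentiate twice under the expectation. Since $\mathcal S_kq_k=c_k\partial_{t_k}q_k$,

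$$A_k=E[q_k\rho_{kk}+\mu_k\partial_{t_k}q_k]=E[\gamma_{kk}].$$

Hence $E[q_j]-A_j=-\partial_{t_j}E[\pi_j]$. Exchanging the order of differentiation gives, for $j\neq k$,

$$\partial_{t_j}A_k=E[\partial_{t_j}\gamma_{kk}],\qquad \partial_{t_k}\big(E[q_j]-A_j\big)=-E[\partial_{t_j}\gamma_{jk}].\tag{8}$$

*Step 2.* Let $R_{mk}=\sum_{l\ne k}(\partial_l\pi_m)\rho_{lk}$. For $m\ne k$, we have $(\partial_k\pi_m)\rho_{kk}=b_{mk}$. Using (5) for product $k$,

$$\gamma_{jk}=b_{jk}+R_{jk},\qquad \gamma_{kk}=-\sum_{m\ne k}\kappa_{km}b_{mk}+R_{kk}.\tag{9}$$

These identities hold throughout $O$, so they can be differentiated.

*Step 3.* Write $Q=\sum_lq_l\le1$. Up to a change in the constant, a product of quantities tied to $S$ and to $S'$ is tied to $S\cup S'$.

By Assumption 5, $b_{mk}$ is $q_mq_k$ times a quantity tied to $\{m,k\}$. For $m\notin\{j,k\}$, the product rule gives $\partial_{t_j}b_{mk}=O(q_jq_kq_m)$.

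Now consider $R_{mk}$ for any $m$. A term with $l\ne m$ equals $\mu_m(\partial_lD_m)\rho_{lk}$. By (5), a term with $l=m$ equals $-\sum_{i\ne m}\kappa_{mi}\mu_i(\partial_mD_i)\rho_{mk}$. Thus $R_{mk}$ is a finite sum of terms $q_iq_{i'}q_k\,h$, where $i\ne i'$ and $h$ is tied to $\{i,i',k\}$.

If $j\in\{i,i'\}$, the $t_j$-derivative of such a term is $O(q_iq_{i'}q_k)$. Otherwise it is $O(q_jq_iq_{i'}q_k)$. In both cases it is $O(Qq_jq_k)$.

By Assumption 5(iii), $q_jq_k\le M\beta_{jk}$. Differentiating (9) therefore gives

$$\partial_{t_j}\gamma_{kk}=\kappa_{kj}\beta_{jk}+O(Q\beta_{jk}),\qquad -\partial_{t_j}\gamma_{jk}=\beta_{jk}+O(Q\beta_{jk}).$$

Let $\bar\kappa=E[\beta_{jk}\kappa_{kj}]/E[\beta_{jk}]\in[0,1]$. By (8), the identified ratio is $(\bar\kappa+\delta_1)/(1+\delta_2)$, where $|\delta_1|,|\delta_2|\le K_0\bar Q$ for a constant $K_0$. If $K_0\bar Q\le1/2$, this differs from $\bar\kappa$ by at most $4K_0\bar Q$. Take $K=4K_0$. ∎

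**Proof of Corollary 1.** Constants in this proof depend only on $B$ and $J$, and $\|\cdot\|$ is the maximum norm. Define

$$a_m=\exp(-\alpha p_m),\qquad u_m=\exp(-\alpha c_m),\qquad \nu_m=\alpha\mu_m,$$

so that $a_m=u_m\exp(-\nu_m)$. Also let

$$\sigma_l=\frac{\exp(v_l)}{1+\sum_ma_m\exp(v_m)},\qquad h_l=\int\sigma_l\,dH,\qquad h_{lm}=\int\sigma_l\sigma_m\,dH .$$

Then $D_l=a_lh_l$ and $\partial_lD_m=\alpha a_la_mh_{lm}-1\{l=m\}\,\alpha a_lh_l$. Equation (5) becomes

$$\nu_l=1+\sum_m\kappa_{lm}\,a_m\frac{h_{lm}}{h_l}\,\nu_m .\tag{10}$$

*Step 1: Equilibrium.* At real prices, the matrix in (10) is nonnegative, and its row sums are below one because $\sum_ma_m\sigma_m<1$. Any real solution thus has $\nu_l\ge1$ and $a_l\le u_l$ for all $l$. The row sums are then $O(\|u\|)$, so $\|\nu-1\|=O(\|u\|)$ for small $u$.

For complex $a$ near zero, $h_l$ and $h_{lm}$ are holomorphic and bounded, and $|h_l|$ is bounded away from zero. Take complex $u$ with $\|u\|<\delta$. On the ball $\|\nu-1\|\le1/2$, both the sum in (10) and its derivative in $\nu$ are $O(\delta)$. For small $\delta$, the right side of (10) is therefore a contraction of this ball.

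The fixed point $\nu(u)$ is holomorphic, as a uniform limit of the iterates, and $\nu(0)=1$. For small positive $u$, it is real and is the only real solution.

*Step 2: Assumption 5.* Since $\partial_{t_m}=-\alpha u_m\,\partial/\partial u_m$,

$$\rho_{lm}=1\{l=m\}-u_m\frac{\partial\nu_l}{\partial u_m},\qquad q_m=u_m\exp(-\nu_m)h_m .$$

For $l\ne m$, each of

$$\mu_l,\quad\rho_{ll},\quad\ln(q_l/u_l),\quad\frac{\partial_lD_m}{q_lq_m},\quad\frac{\rho_{lm}}{q_m},\quad\frac{b_{lm}}{u_lu_m}$$

is thus holomorphic in $u$ near zero. By Cauchy's estimates, their values and derivatives are uniformly bounded on a smaller polydisc. Their $t_i$-derivatives are then $O(u_i)=O(q_i)$. This gives parts (i) and (ii) of Assumption 5, as well as the smoothness in Assumption 4.

At $u=0$, the last function in the list equals $\exp(-2)\int\exp(v_l+v_m)\,dH\ge\exp(-2-2B)$. Hence

$$\beta_{lm}\ge\alpha u_lu_m\big[\exp(-2-2B)-O(\|u\|)\big],$$

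which gives part (iii) after shrinking the polydisc once more. Choose $t^*>0$ so that $\exp(-t^*/B)$ is below its radius.

*Step 3: Identification.* Fix $e$. On the connected set $\{t\in\mathbb C^J:\operatorname{Re}t_l>t^*\text{ for all }l\}$, we have $|u_l|\le\exp(-\operatorname{Re}t_l/B)$. There, $E[q_j]$ and $A_k=E[q_k\rho_{kk}+\mu_k\partial_{t_k}q_k]$ are expectations of uniformly bounded holomorphic functions of $t$. They are therefore holomorphic, and they are determined by their values on any real open set.

Thus the ratio in Proposition 4 is identified for all large real $t$. As $\min_lt_l\to\infty$, $\bar Q\to0$, and the ratio converges to $\kappa_{kj}$. ∎

**Proof of Proposition 5.** Assumption 1 bounds $|\psi(s)|$ by a constant, which gives the upper bound in (i).

For the lower bound, let $z^*$ maximize $w$, so that $\nabla w(z^*)=0$. By continuity, there is a ball $U\subset Z$ around $z^*$ on which $2w+ew_e-(p-t)w_t\ge w(z^*)$ for every $p\in[0,M]$. Hence

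$$E[\psi(s)^2]\ge M^{-2s}\,w(z^*)^2\int_U\frac{dz}{f(z)}>0 .$$

Let $\lambda$ be the probability that $z$ lies in the support of $w$. Since this support is a compact subset of $Z$, we have $\lambda<1$. The variable $\psi(s)$ vanishes off the support, so the Cauchy–Schwarz inequality gives $G(s)^2\le\lambda E[\psi(s)^2]$. Thus $\operatorname{Var}(\psi(s))\ge(1-\lambda)E[\psi(s)^2]$. None of these bounds depends on the distribution of $\eta$.

For (ii), we use the Berry–Esseen bound of Bentkus and Götze (1996). For iid variables $X_i$ with mean zero and variance $\sigma^2>0$, the distribution function of Student's statistic is uniformly within $c_0E|X_1|^3/(\sigma^3\sqrt n)$ of $\Phi$, where $c_0$ is an absolute constant.

By (i) and boundedness, this bound is at most $K/\sqrt n$ for $T^0=\sqrt n(\bar\psi-G(s))/\hat\sigma$. On the event $\hat\sigma>0$, we have $T(s)\ge T^0$ if $G(s)\ge0$ and $T(s)\le T^0$ if $G(s)\le0$. On the event $\hat\sigma=0$, the test does not reject. This proves (ii).

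For (iii), Chebyshev's inequality shows that $\sqrt n(\bar\psi-G(s))$ is bounded in probability and that $\hat\sigma^2-\operatorname{Var}(\psi(s))\to0$ in probability, both uniformly. The claim follows from (i). ∎
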